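# Schur coefficients of Jack and Macdonald polynomials: a Wallach set, e-positivity, and the failure of real-rootedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a rectangular Macdonald polynomial $P_{(m^r)}(q,q^\alpha)$, with real $q,\alpha>0$, has nonnegative Schur coefficients. For integer $\alpha$ we also determine which coefficients vanish. For arbitrary shapes, we prove the $q=1$ case of the $e$-positivity conjecture of Haglund, Kim, Oh and Yoo, and Schur positivity of Jack polynomials above an explicit threshold. Finally, we disprove both real-rootedness conjectures of Alexandersson, Haglund and Wang.

## 1. Introduction

For $\mu\vdash n$, let $J_\mu(q,t)$ be the integral form Macdonald polynomial, and put

$$\tilde J_\mu^{(\alpha)}=\lim_{q\to1}\frac{J_\mu(q,q^\alpha)}{(1-q)^n}=\alpha^nJ_\mu^{(1/\alpha)}.$$

### Conjectures and previous results

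**Positive integer parameters.** Haglund conjectured that $J_\mu(q,q^k)/(1-q)^n$ has Schur coefficients in $\mathbb N[q]$ for every positive integer $k$. Yoo [Y1, Y2] proved this for one-row and two-column $\mu$, and for further special coefficients. Bhattacharya [B] proved it for the coefficient of $s_\lambda$ when one of the Kostka numbers $K_{\mu\lambda}$, $K_{\lambda'\mu'}$ equals $1$.

**A continuous parameter.** Alexandersson, Haglund and Wang [AHW] asked whether $k$ can be replaced by a continuous parameter. They wrote

$$\langle\tilde J_\mu^{(\alpha)},s_\lambda\rangle=\sum_{j=0}^{n-1}a_j\binom{\alpha+j}{n}=\sum_{j=1}^n b_{n-j}\,j!\binom{\alpha}{j}.\tag{1}$$

Their Conjectures 1 and 2 assert that the $a_j$ and $b_j$ are nonnegative integers, and that $\sum a_jz^j$ and $\sum b_{n-j}z^j$ have only real zeros. They checked this for $n\le11$, and treated $\mu=(n)$ and the diagonal coefficient for hooks.

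**Negative integer parameters.** Wilson conjectured an analogue of Haglund's statement at $t=q^{-k}$. Haglund, Kim, Oh and Yoo [HKOY] strengthened it: up to a power of $q$, the function $J_\mu(q,q^{-k})/(q-1)^n$ should have coefficients in $\mathbb N[q]$ in the elementary basis. They proved this for hooks and two-column shapes.

### New results

Put $\mathcal W_m=\{1,2,\dots,m-1\}\cup(m-1,\infty)$. This is the nonzero part of the Wallach set of $m\times m$ Hermitian matrices.

**Theorem 1.** *Let $\mu=(m^r)$ with $m,r\ge1$, and let $q,\alpha>0$ be real. At $q=1$, take limits.*

*(a) All Schur coefficients of $J_\mu(q,q^\alpha)/(1-q)^{mr}$ are nonnegative if and only if $\alpha\in\mathcal W_m$.*

*(b) If $\alpha=k$ is an integer, the coefficient of $s_\lambda$ is positive exactly when $s_\lambda$ occurs in*
$$\prod_{j=0}^{k-1}s_{(m_j^r)},\qquad m_j=\lfloor (m+j)/k\rfloor .$$

*(c) For $\alpha\in\mathcal W_m$, nonnegativity also holds for every shape $(m^{r-1},b)$ with $0\le b\le m$.*

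At $q=1$, part (a) has a probabilistic form. Every irreducible character of $U(m)$ has nonnegative expectation in the circular $\beta$-ensemble if and only if $2/\beta\in\mathcal W_m$.

**Theorem 2.** *Let $\mu\vdash n$ be any nonempty partition.*

*(a) For every positive integer $k$, the function $(-1)^n\tilde J_\mu^{(-k)}$ is $e$-positive, and hence Schur positive.*

*(b) Let $H=1+\frac12+\dots+\frac1{\ell(\mu)}$. For real $\alpha\ge\frac32\mu_1^2H$, we have $\langle\tilde J_\mu^{(\alpha)},s_\lambda\rangle>0$ for all $\lambda\le\mu$.*

Part (a) proves the conjectures of Wilson and of [HKOY] at $q=1$, for all shapes. It also proves the sign that $a_j\ge0$ predicts for (1) at every negative integer.

**Theorem 3.** *Let $\mu=(2L,2L)$ and $\lambda=(L,L,L,L)$ with $L\ge100$. Then both $\sum a_jz^j$ and $\sum b_{n-j}z^j$ have non-real zeros. Thus Conjectures 1 and 2 of [AHW] are false as stated.*

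Haglund's conjecture itself is not settled here. Theorem 1 gives positivity at every real $q>0$, which is weaker than membership in $\mathbb N[q]$. The nonnegativity of the $a_j$ and $b_j$, and the full $q$-version of Theorem 2(a), also remain open.

## 2. Conventions

We follow [M, Chapter VI]. The arm, leg, coarm and coleg of a cell are $a,l,a',l'$, and $\langle\,,\rangle$ is the Hall scalar product. We have

$$J_\mu(q,t)=\prod_{s\in\mu}(1-q^at^{l+1})\,P_\mu(q,t),\qquad \tilde J_\mu^{(\alpha)}=\prod_{s\in\mu}\bigl(a+\alpha(l+1)\bigr)\,P_\mu^{(1/\alpha)}.\tag{2}$$

The dual Cauchy identity [M, VI (5.4)] is

$$\prod_{i,j}(1+x_iy_j)=\sum_\mu P_\mu(x;q,t)\,P_{\mu'}(y;t,q).\tag{3}$$

The evaluation formula [M, VI (6.17)] at $u=1/t$ gives

$$\langle P_\mu(q,t),e_n\rangle=\prod_{s\in\mu}\frac{q^{a'}-t^{l'+1}}{1-q^at^{l+1}}.\tag{4}$$

## 3. Rectangles

By (2), we may prove Theorem 1 for $P_\mu$. Since $P_\mu(q,t)=P_\mu(q^{-1},t^{-1})$, we may assume $0<q\le1$. The case $m=1$ is trivial, so let $m\ge2$. Put

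$$t=q^\alpha,\qquad \theta=1/\alpha,\qquad v=t^{1/2},\qquad [x]=\frac{v^x-v^{-x}}{v-v^{-1}},$$

with $[x]=x$ at $v=1$.

We will write each Schur coefficient as a trace, and then as the trace of a product of two positive semidefinite operators.

### 3.1 Operators on zero weight spaces

Let $V$ be a finite-dimensional type 1 module over $U_v(\mathfrak{sl}_m)$, with zero weight space $V[0]$. We use the coproduct

$$\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j.$$

Decompose $V$ under the $j$th copy of $U_v(\mathfrak{sl}_2)$. Let $A_j(u)$ be the operator on $V[0]$ that acts inside the $(2i+1)$-dimensional summands by

$$\gamma_i(u)=\prod_{p=1}^i\frac{[p-u]}{[p+u]}.$$

Thus $A_j(u)A_j(-u)=1$, and $A_j(1)$ is the projection onto the invariants of that copy. For real $u$, poles occur only at negative integers, and $A_j(u)$ is invertible when $u\notin\mathbb Z$.

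These are the dynamical Weyl group operators of [EV, §§3–4] restricted to $V[0]$. In the notation there, $u=-(\lambda+\rho)(h_j)$. They satisfy the braid relations with parameters [EV, §4.1]. Together with $A_j(u)A_j(-u)=1$, this gives meromorphic operators $A_w(\xi)$, for $w\in S_m$ and $\xi\in\mathbb C^m$, such that

$$A_{s_j}(\xi)=A_j(\xi_j-\xi_{j+1}),\qquad A_{w'w}(\xi)=A_{w'}(w\xi)\,A_w(\xi).\tag{5}$$

A tensor product of fundamental modules has a standard basis indexed by sequences $(S_1,\dots,S_N)$ of subsets of $\{1,\dots,m\}$. Declare this basis orthonormal. Then $E_j^*=v^{-1}F_jK_j$, so isotypic components are orthogonal. Hence, for $u>0$, the matrix $A_j(u)$ is real symmetric, and it depends continuously on $v\in(0,1]$. Every irreducible module is an orthogonal summand of such a tensor product.

### 3.2 A trace formula

**Proposition 4.** *Let $\lambda\vdash mr$ with $\lambda_1\le m$, and let $V$ have highest weight $\lambda'$. Then*

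$$\langle P_{(m^r)}(q,t),s_\lambda\rangle=\operatorname{tr}_{V[0]}\;A_1(\theta)A_2(2\theta)\cdots A_{m-1}((m-1)\theta).$$

The coefficients with $\lambda_1>m$ vanish by triangularity. The formula was suggested by the Killip–Nenciu model of the circular ensembles [KN].

*Proof.* First let $q,t\in(0,1)$ be arbitrary.

**Step 1: a torus average.** Let $\mathbb E$ denote expectation on the torus $|y_1|=\dots=|y_m|=1$, with density proportional to

$$\prod_{i\ne j}\frac{(y_i/y_j;t)_\infty}{(qy_i/y_j;t)_\infty}.$$

The polynomials $P_\nu(y;t,q)$ are orthogonal for this density [M, VI.9]. Also $P_{(r^m)}(y;t,q)=e_m(y)^r$. Comparing (3) with its Schur case gives

$$\langle P_{(m^r)}(q,t),s_\lambda\rangle=\mathbb E\,[\,e_m^{-r}s_{\lambda'}].\tag{6}$$

In the Jack limit the density is $\prod_{i<j}|y_i-y_j|^{2/\alpha}$, which is the circular ensemble mentioned in the introduction.

**Step 2: independent geometric variables.** Put $W_\kappa=P_\kappa(y;t,0)$ and $d_j=\kappa_j-\kappa_{j+1}$. The $W_\kappa$ are orthogonal for the weight $\prod_{i\ne j}(y_i/y_j;t)_\infty$. Their squared norms are a constant times $\prod_{j<m}(t;t)_{d_j}$ [M, VI.9, Ex. 1]. On the torus, the Cauchy identity reads

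$$\prod_{i,j}\frac1{(qy_i/y_j;t)_\infty}=\sum_\kappa\frac{q^{|\kappa|}\,|W_\kappa|^2}{\prod_{j\le m}(t;t)_{d_j}}.$$

Here $|\kappa|=\sum_j jd_j$, and $|W_\kappa|$ does not depend on $d_m$. So, for a symmetric polynomial $f$ homogeneous of degree $mr$,

$$\mathbb E[e_m^{-r}f]=\sum_{\kappa:\,\kappa_m=0}\ \prod_{j=1}^{m-1}(1-q^j)q^{jd_j}\cdot[W_{\kappa+(r^m)}]\,(fW_\kappa),\tag{7}$$

where $[W_\eta]$ extracts a coefficient.

The Pieri rule [M, VI (6.24)] specializes to

$$e_pW_\kappa=\sum_{|S|=p}\ \prod_{\substack{1\le j<m\\ j\notin S,\ j+1\in S}}(1-t^{d_j})\;W_{\kappa+\mathbf 1_S}.$$

Define matrices indexed by $\mathbb N$ through their nonzero entries

$$(T_{++})_{d,d+1}=1,\qquad (T_{--})_{d,d-1}=1-t^d.$$

Let $T_j(S)$ be $T_{++}$ if $S\cap\{j,j+1\}=\{j\}$. Let it be $T_{--}$ if this intersection is $\{j+1\}$, and the identity otherwise. Put $\omega_z(T)=(1-z)\sum_d z^dT_{dd}$. Then (7) and the Pieri rule give

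$$\mathbb E[e_m^{-r}e_{p_1}\cdots e_{p_N}]=\sum_{(S_1,\dots,S_N)}\ \prod_{j=1}^{m-1}\omega_{q^j}\bigl(T_j(S_1)\cdots T_j(S_N)\bigr).\tag{8}$$

The sum is over sequences with $|S_i|=p_i$ in which each index occurs exactly $r$ times. These label the standard basis of $V'[0]$, where $V'=\Lambda^{p_1}\otimes\dots\otimes\Lambda^{p_N}$.

**Step 3: the sum is a trace.** Put $T_{+-}=\operatorname{diag}(v^d)$ and $T_{-+}=-vT_{+-}$. For $B=T_{+-}$ or $B=T_{-+}$, direct multiplication gives

$$T_{++}B=vBT_{++},\qquad BT_{--}=vT_{--}B,$$
$$T_{++}T_{--}-vT_{+-}T_{-+}=1=T_{--}T_{++}-v^{-1}T_{+-}T_{-+}.$$

The matrices $T_{+-}$ and $T_{-+}$ commute. These are the defining relations of the algebra of matrix coefficients of $U_v(\mathfrak{sl}_2)$, and this is its representation from [VS].

Hence $\omega_z$ is a linear functional on that algebra. Applying it to the matrix coefficients of a module defines an operator $\Omega(z)$ that commutes with all module maps. On $(\mathbb C^2)^{\otimes N}$, its entry between sign words $\epsilon$ and $\epsilon'$ is

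$$\omega_z(T_{\epsilon_1\epsilon_1'}\cdots T_{\epsilon_N\epsilon_N'}).$$

This entry vanishes unless the two words have opposite weights. So $\Omega(z)$ preserves zero weight spaces.

Let $\Omega_j(z)$ be this operator on $V'[0]$ for the $j$th copy of $U_v(\mathfrak{sl}_2)$. The $j$th factor in (8) is a diagonal entry of $\Omega_j(q^j)$.

A basis vector is determined by the numbers $|S_i\cap\{1,\dots,h\}|$, and $\Omega_j$ can change only those with $h=j$. Each diagonal entry of $\Omega_1\cdots\Omega_{m-1}$ is therefore the product of the diagonal entries of the factors. So (8) is the trace of this product. Products of the $e_p$ span the symmetric polynomials, and linearity gives

$$\langle P_{(m^r)}(q,t),s_\lambda\rangle=\operatorname{tr}_{V[0]}\Omega_1(q)\cdots\Omega_{m-1}(q^{m-1}).\tag{9}$$

**Step 4: the eigenvalues.** Apply (9) with $m=2$, $r=i$, $\lambda=(1^{2i})$ and $q=z$. By (4), the operator $\Omega(z)$ acts on the zero weight vector of the $(2i+1)$-dimensional module by

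$$\langle P_{(2^i)}(z,t),e_{2i}\rangle=\prod_{p=1}^i\frac{z-t^p}{1-zt^p}.$$

At $z=t^u$ this equals $\gamma_i(u)$. Thus $\Omega_j(q^j)=A_j(j\theta)$, which proves the formula for $q<1$. The case $q=1$ follows by continuity on the modules $V'$, and then by linearity. ∎

### 3.3 Positivity from unitarity

Let $w_0$ be the longest element of $S_m$, and put

$$\xi_i=\theta\Bigl(\frac{m+1}2-i\Bigr),\qquad G_m=A_{w_0}(\xi).$$

Suppose $\alpha\in\mathcal W_m$, and group the coordinates of $\xi$ into classes modulo $\mathbb Z$. Each class is a decreasing string with step $1$. If $\alpha=k$ is an integer, the class sizes are the nonzero $m_j$ of Theorem 1. If $\alpha>m-1$, all classes are singletons. Let $\mathfrak l$ be the block diagonal Levi subalgebra with these block sizes.

**Proposition 5.** *For $\alpha\in\mathcal W_m$, the operator $G_m$ is positive semidefinite. Its rank is the dimension of the space of $U_v(\mathfrak l)$-invariants in $V[0]$.*

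We use two classical facts about $GL_m(\mathbb C)$.

**(U1)** Let $v=1$, and let $\xi$ be real and decreasing. Consider the spherical principal series unitarily induced from $\prod|z_i|^{2\xi_i}$. Its long intertwining operator, normalized to fix the spherical vector, acts on the multiplicity spaces of the $U(m)$-types by the operators $A_{w_0}(\xi)$ [D]. If $w_0\xi=-\xi$, it defines the invariant Hermitian form on the irreducible spherical quotient $X(\xi)$. It is therefore positive semidefinite whenever $X(\xi)$ is unitarizable [K, Chapter XVI].

**(U2)** For $0<s<\frac12$, the representation of $GL_{2h}(\mathbb C)$ induced from the character $|\det|^{2s}\otimes|\det|^{-2s}$ of $GL_h\times GL_h$ is unitarizable. This is Stein's complementary series [Ste].

*Proof.* **Rank.** Choose $w$ that makes each class consecutive and preserves the order within each class. Let $w_{\mathfrak l}$ reverse each resulting block, and put $w'=w_0w^{-1}w_{\mathfrak l}$. By (5),

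$$G_m=A_{w'}(w_{\mathfrak l}w\xi)\;A_{w_{\mathfrak l}}(w\xi)\;A_w(\xi).$$

Reduced words for $w$ and $w'$ exchange only coordinates in different classes. The outer factors thus involve only nonintegral parameters, and are invertible.

The middle factor involves only positive integer parameters, and it fixes all $\mathfrak l$-invariants. For each simple reflection $s_j$ of $\mathfrak l$, it has a factorization with leftmost factor $A_j(1)$. Its image is therefore exactly the space of invariants. This proves the rank statement. In particular, the rank does not depend on $v$.

**Sign.** Reversing a reduced word gives $G_m^*=A_{w_0}(-w_0\xi)=G_m$. On a tensor product of fundamental modules, $G_m$ is thus a continuous family of symmetric matrices of constant rank, for $v\in(0,1]$. Its signature is constant, so it suffices to treat $v=1$.

The centre of each class has absolute value less than $\frac12$. For $\alpha>m-1$ this is clear. For $\alpha=k$, the first and last indices $i,i'$ of a class satisfy $1\le i\le k$ and $m-k<i'\le m$. The centre is $(m+1-i-i')/(2k)$, whose absolute value is at most $(k-1)/(2k)$.

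Negation permutes the classes. To each pair of classes of size $h$ with centres $\pm s\ne0$, attach the representation in (U2). To each class centred at $0$, attach the trivial representation of the general linear group of that size. The representation induced from their product is unitary, and its spherical constituent is $X(\xi)$. Now apply (U1). ∎

### 3.4 Proof of Theorem 1

Put

$$C_p=A_1(\theta)A_2(2\theta)\cdots A_{p-1}((p-1)\theta),\qquad C=C_m.$$

To reverse $\xi$, first reverse its first $m-1$ coordinates and then move the last coordinate to the front. This gives

$$G_m=C\,G_{m-1}=C_mC_{m-1}\cdots C_2.\tag{10}$$

Here $G_{m-1}$ is the corresponding operator for $U_v(\mathfrak{sl}_{m-1})$, acting on $V[0]$, and $G_1=1$.

Let $\alpha\in\mathcal W_m\subseteq\mathcal W_{m-1}$. By Proposition 5, both $G_m$ and $G_{m-1}$ are positive semidefinite. Put $I=\operatorname{im}G_{m-1}$. Taking adjoints in (10) shows that $\operatorname{im}G_m\subseteq I$. Hence $C$ preserves $I$.

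We claim that $C$ is nilpotent on $V[0]/I$. Write $C=C_pD_p$, where $D_p$ involves only $A_p,\dots,A_{m-1}$. Then $D_p$ commutes with $C_{p'}$ for $p'<p$. Therefore

$$C^{m-1}=C_m(C_{m-1}D_{m-1})\cdots(C_2D_2)=G_m\,D_{m-1}\cdots D_2,$$

whose image lies in $I$. This proves the claim.

Proposition 4 now gives

$$\langle P_{(m^r)}(q,t),s_\lambda\rangle=\operatorname{tr}_I C=\operatorname{tr}_I\bigl(G_m\,(G_{m-1}|_I)^{-1}\bigr).$$

The second factor is positive definite on $I$. The first is positive semidefinite and vanishes on $I^\perp$. So the trace is nonnegative, and it is zero exactly when $G_m=0$.

For $\alpha=k$, Proposition 5 and the Littlewood–Richardson branching rule give

$$\operatorname{rank}G_m=\Bigl\langle s_{\lambda'},\prod_js_{(r^{m_j})}\Bigr\rangle=\Bigl\langle s_\lambda,\prod_js_{(m_j^r)}\Bigr\rangle.$$

This proves (b) and the sufficiency in (a).

For necessity, let $\alpha<m-1$ be nonintegral and put $j=\lceil\alpha\rceil$. Take

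$$\lambda'=(r+j,\ r^{m-j-1},\ (r-1)^j).$$

The corresponding $\mathfrak{sl}_m$-weight does not depend on $r$. By Proposition 4, we may compute the coefficient at $r=1$, where $\lambda=(m-j,1^j)$.

Now $P_{(m)}$ is a positive multiple of $\sum_\lambda s_\lambda[\frac{1-t}{1-q}]\,s_\lambda$. By the hook-content formula, our coefficient has the sign of

$$\prod_{c=-j}^{m-j-1}(\alpha+c).$$

Exactly one factor is negative and none is zero. This completes (a).

For (c), the branching rule [M, VI.7] shows that $h_{m-b}^\perp P_{(m^r)}$ is a positive multiple of $P_{(m^{r-1},b)}$. Here $\perp$ denotes the Hall adjoint. The operator $h_{m-b}^\perp$ preserves Schur positivity. ∎

## 4. Arbitrary shapes

Fix $\mu\vdash n$, and put $\nu=\mu'$ and $m=\mu_1$. Write

$$P_\mu^{(1/\alpha)}=\sum_{\rho\ge\nu}u_\rho(\alpha)\,e_\rho,\qquad u_\nu=1.$$

**Lemma 6.** *Suppose that $\alpha>0$ and*
$$\alpha(\nu_i-\nu_j+1)>j-i\qquad(1\le i<j\le m).\tag{11}$$
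*Then every $u_\rho$ is regular at $\pm\alpha$, and $|u_\rho(\alpha)|\le u_\rho(-\alpha)$.*

For integer $\alpha$, condition (11) is an admissibility condition of the kind studied in [FJMM].

*Proof.* By the Jack limit of (3), $u_\rho(\alpha)$ is the coefficient of $P_\nu^{(\alpha)}$ in the monomial symmetric function $m_\rho$.

In $m$ variables, the Jack polynomials $P_\rho^{(\alpha)}$ are eigenfunctions of the Laplace–Beltrami operator

$$\mathcal D=\frac\alpha2\sum_i(y_i\partial_i)^2+\frac12\sum_{i<j}\frac{y_i+y_j}{y_i-y_j}(y_i\partial_i-y_j\partial_j).$$

The eigenvalues are $E_\rho=\frac\alpha2\sum\rho_i^2+\sum(\frac{m+1}2-i)\rho_i$. Moreover,

$$\mathcal Dm_\rho=E_\rho m_\rho+\sum_{\sigma<\rho}d_{\rho\sigma}m_\sigma,$$

where the $d_{\rho\sigma}$ are nonnegative and independent of $\alpha$ [Sta, §3; M, VI.4, Ex. 3].

Extracting the coefficient of $P_\nu^{(\alpha)}$ gives, for $\rho>\nu$, the identity of rational functions

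$$-(\alpha X_\rho+Y_\rho)\,u_\rho(\alpha)=\sum_{\nu\le\sigma<\rho}d_{\rho\sigma}u_\sigma(\alpha).\tag{12}$$

Here, with $\beta=\rho-\nu$,

$$X_\rho=\tfrac12\sum\beta_i^2+\sum\beta_i\nu_i,\qquad Y_\rho=-\sum i\beta_i.$$

The partial sums of $\beta$ are nonnegative, and its total is zero. Match each negative unit with an earlier positive unit. This writes $\beta$ as a sum of $h$ vectors $\varepsilon_i-\varepsilon_j$ with $i<j$, where

$$2h=\sum|\beta_i|\le\sum\beta_i^2.$$

Summing over these $h$ pairs, we obtain

$$X_\rho\ge\sum(\nu_i-\nu_j+1),\qquad Y_\rho=\sum(j-i).$$

So (11) gives $\alpha X_\rho>Y_\rho>0$.

At $-\alpha$, the factor on the left of (12) is the positive number $\alpha X_\rho-Y_\rho$. At $\alpha$, it has the larger absolute value $\alpha X_\rho+Y_\rho$. The lemma follows by induction in dominance order. ∎

### Proof of Theorem 2(a)

**Reduction to small gaps.** Put $B_\mu(q,t)=\sum_{s\in\mu}q^{a'}t^{l'}$. Garsia and Tesler [GT] proved that each Schur coefficient of the modified Macdonald polynomial $\tilde H_\mu$ has the form $f[B_\mu]$. The symmetric function $f$ is independent of $\mu\vdash n$ and has coefficients in $\mathbb Z[q^{\pm1},t^{\pm1}]$. Also,

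$$J_\mu(q,q^{-k})=q^{-k\sum(i-1)\mu_i}\,\tilde H_\mu[X(1-q^{-k});q,q^k].$$

The limit defining $\tilde J_\mu^{(\alpha)}$ is valid at $\alpha=-k$. Indeed, its existence for all $\alpha>0$ forces the polynomial $J_\mu(q,t)$ to vanish to order $n$ at $(1,1)$. Hence $\tilde J_\mu^{(-k)}$ depends only on $B_\mu(q,q^k)$.

Put $x_i=\mu_i+k(i-1)$ for all $i\ge1$. Then

$$(1-q)B_\mu(q,q^k)=\sum_i\bigl(q^{k(i-1)}-q^{x_i}\bigr).$$

The sequence $x$ tends to infinity and satisfies $x_{i+1}\le x_i+k$. Its weakly increasing rearrangement $x^*$ therefore has no gap larger than $k$, since $x$ could not cross such a gap upwards.

It follows that $\mu_i^*=x_i^*-k(i-1)$ defines a partition of $n$ with the same polynomial $B(q,q^k)$. It satisfies $0\le\mu_i^*-\mu_{i+1}^*\le k$. We may thus assume that $\mu_i-\mu_{i+1}\le k$ for all $i$.

**Positivity.** Each part of $\nu$ now occurs at most $k$ times. So $\nu_i-\nu_j\ge\lfloor(j-i)/k\rfloor$ for $i<j\le m$, and (11) holds at $\alpha=k$. Lemma 6 gives $u_\rho(-k)\ge0$.

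For a cell $(i,j)$ of $\mu$ we have $\mu_{i+l+1}<j$, and hence $a=\mu_i-j<k(l+1)$. All $n$ factors $a-k(l+1)$ in (2) are negative. Thus $(-1)^n\tilde J_\mu^{(-k)}$ is $e$-positive. ∎

### Proof of Theorem 2(b)

Here $\alpha>m-1$, so (11) holds. Since $\langle e_\rho,e_n\rangle=1$, the Jack limit of (4) gives

$$S:=\sum_\rho u_\rho(-\alpha)=\prod_{s\in\mu}\frac{1+a'/(\alpha(l'+1))}{1-a/(\alpha(l+1))}.$$

In column $j$ we have $a'=j-1$ and $a\le m-j$. In each column, $\sum\frac1{l+1}=\sum\frac1{l'+1}\le H$. The bounds $\log(1+x)\le x$ and $-\log(1-x)\le x/(1-x)$ then give

$$\log S\le\frac{m(m-1)H}{\alpha-m+1}\le\frac23<\log2.$$

We have $\langle e_\rho,s_\lambda\rangle=K_{\lambda'\rho}$. Kostka numbers satisfy $K_{\lambda'\rho}\le K_{\lambda'\nu}$ for $\rho\ge\nu$ [M, I.7, Ex. 9]. By Lemma 6,

$$\langle P_\mu^{(1/\alpha)},s_\lambda\rangle\ge K_{\lambda'\nu}\Bigl(1-\sum_{\rho>\nu}u_\rho(-\alpha)\Bigr)=(2-S)K_{\lambda'\mu'}.$$

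This is positive for $\lambda\le\mu$. ∎

## 5. The counterexamples

Put $M=2L$, $n=4L$ and

$$p(\alpha)=\langle\tilde J_{(M,M)}^{(\alpha)},s_{(L^4)}\rangle.$$

By (2), $p(0)=p(1)=0$. We show that $p(3),p(4),p(5)$ violate log-concavity. Below, $(x)_j$ is the rising factorial.

**Lemma 7.** *Write $p(k)=M!\,(k+1)_M\,R_k(L)$. Then*

$$R_2=1,\qquad R_3=\frac{(L+1)(L+2)(L+4)(L+5)}{40},$$

$$R_4=\binom{L+5}5\frac{35L^3+467L^2+2046L+2940}{2940},$$

$$R_5=\binom{L+9}9\frac{(2L+7)(2L+9)(2L+11)(2L+13)}{9009}.$$

*Proof.* The Jack limit of Macdonald's Littlewood identity [M, VI.7, Ex. 4] is

$$\prod_{i<j}(1-x_ix_j)^{-k}=\sum_{\mu'\text{ even}}\ \prod_{\substack{s\in\mu\\ l\text{ even}}}\frac{a+k(l+1)}{a+1+kl}\;P_\mu^{(1/k)}.$$

Take four variables and extract the coefficient of $s_{(N^4)}$.

On the left we get the dimension of the $SL_4$-invariants in $\operatorname{Sym}^{2N}(\Lambda^2\mathbb C^4\otimes\mathbb C^k)$. The group acts on $\Lambda^2\mathbb C^4$ as $SO_6$. For $k\le5$, the invariants of $k$ vectors are freely generated by their $D=k(k+1)/2$ inner products [W]. So this coefficient is

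$$I_N=\binom{N+D-1}{D-1}.$$

On the right, the shapes are $(2L+b,2L+b,b,b)$ with $L+b=N$. Their Jack polynomials are $e_4^bP^{(1/k)}_{(2L,2L)}$. Using (2), we obtain

$$I_N=\sum_{L+b=N}\frac{(k)_b\,(2L+3k)_b}{b!\,(2L+2k+1)_b}\cdot\frac{(k+1)_{2L}}{(2k)_{2L}}\,R_k(L).\tag{13}$$

We invert this with the Gegenbauer connection formula [AAR, §7.1]:

$$C_d^{(\gamma)}=\sum_b\frac{(\gamma-\delta)_b\,(\gamma)_{d-b}\,(d-2b+\delta)}{b!\,(\delta)_{d-b+1}}\,C_{d-2b}^{(\delta)}.$$

Define a linear functional on even polynomials by

$$\phi\bigl(C_{2L}^{(2k)}\bigr)=\frac{(k+1)_{2L}}{(3k)_{2L}}R_k(L).$$

The connection formula with $(\gamma,\delta)=(3k,2k)$ turns (13) into $\phi(C_{2N}^{(3k)})=I_N$. The same formula with $(\gamma,\delta)=(2k,3k)$ then gives

$$R_k=\frac{k!}{(2k-1)!}\sum_{i=0}^{\min(k,L)}(-1)^i\binom ki(M+3k-2i)\,\frac{(M+3k-1)!\,(M+2k-1-i)!}{(M+3k-i)!\,(M+k)!}\,I_{L-i}.$$

For $k=2,3,4,5$ this is a sum of at most six explicit polynomials in $L$. Expanding gives the stated formulas. ∎

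As a check, at $L=1$ these values agree with $p(k)=2k^2(k-1)(2k-1)$, which follows from (4).

### Proof of Theorem 3

Comparing coefficients shows that $35L^3+467L^2+2046L+2940\le35(L+\frac92)^3$. Lemma 7 therefore gives

$$\frac{R_3R_5}{R_4^2}\ge\frac{16}{1287}\cdot\frac{(L+\frac72)_4\,(L+6)_4}{(L+3)(L+\frac92)^6}\ge\frac{16(L+9)}{1287}.$$

For $L\ge100$ it follows that

$$\frac{p(3)p(5)}{p(4)^2}=\frac{4(M+5)}{5(M+4)}\cdot\frac{R_3R_5}{R_4^2}>\frac{64(L+9)}{6435}>1.08.\tag{14}$$

Lemma 7 also gives $p(3)/p(2)\ge L^5/60$ and $p(4)/p(3)\ge L^5/504$. By (14), $p(5)/p(4)>p(4)/p(3)$. All three ratios thus exceed $10^4(n+1)$.

Inverting (1), we have

$$a_{n-j}=\sum_{i=0}^j(-1)^i\binom{n+1}ip(j-i),\qquad j!\,b_{n-j}=\sum_{i=0}^j(-1)^i\binom jip(j-i).$$

For $j=3,4,5$, the $i$th term of either sum is at most $10^{-4i}p(j)$ in absolute value. So both sums lie between $0.999\,p(j)$ and $1.001\,p(j)$. With (14), this yields

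$$a_{n-4}^2<a_{n-3}\,a_{n-5},\qquad (4!\,b_{n-4})^2<(3!\,b_{n-3})(5!\,b_{n-5}).$$

For a real polynomial $\sum c_jz^j$ with only real zeros, Newton's inequalities imply both

$$c_j^2\ge c_{j-1}c_{j+1}\quad\text{and}\quad (j!\,c_j)^2\ge(j-1)!\,c_{j-1}\,(j+1)!\,c_{j+1}.$$

The first fails for $\sum a_jz^j$, and the second fails for $\sum b_{n-j}z^j$. ∎
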